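# A direct proof of the large deviation principle for Brownian flows of diffeomorphisms, with no loss of derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budhiraja, Dupuis and Maroulas proved a small-noise large deviation principle (LDP) for Brownian flows of $C^k$-diffeomorphisms in the $C^{k-1}$ topology. We give a short proof under the same hypotheses. It uses no variational representation, random controls, discretization or rough paths. The same argument gives the LDP in the $C^k$ topology.

## 1. The theorem

Fix integers $d,k\ge1$, an exponent $\delta\in(0,1]$ and a time $T<\infty$. Let $\beta_1,\beta_2,\dots$ be independent real Brownian motions on a filtered probability space. Let $b,f_1,f_2,\ldots:\mathbb R^d\times[0,T]\to\mathbb R^d$ be measurable and $C^k$ in $x$. Put
$$a(x,y,t)=\sum_{l\ge1}f_l(x,t)f_l(y,t)^{\top},\qquad \sigma(x,t)h=\sum_{l\ge1}h_lf_l(x,t)\quad(h\in\ell^2).$$

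We make the assumptions of [6]. The function $a$ is $k$ times continuously differentiable with respect to both $x$ and $y$. For $|\alpha|\le k$, the functions $\partial^\alpha b$ and $a_\alpha=\partial_x^\alpha\partial_y^\alpha a$ are bounded. For $|\alpha|=k$, uniformly in the suppressed variable $t$,
$$|\partial^\alpha b(x)-\partial^\alpha b(y)|\le c|x-y|^\delta,$$
$$|a_\alpha(x,y)-a_\alpha(x',y)-a_\alpha(x,y')+a_\alpha(x',y')|\le c|x-x'|^\delta|y-y'|^\delta .$$
If the series represents $a$ only for almost every $t$, set $a=0$ and $f_l=0$ at the exceptional times.

The driving field and its Itô flow are
$$F^\varepsilon(x,t)=\int_0^t b(x,s)\,ds+\sqrt\varepsilon\sum_{l\ge1}\int_0^t f_l(x,s)\,d\beta_l(s),$$
$$\phi^\varepsilon_t(x)=x+\int_0^t b(\phi^\varepsilon_s(x),s)\,ds+\sqrt\varepsilon\sum_{l\ge1}\int_0^t f_l(\phi^\varepsilon_s(x),s)\,d\beta_l(s).$$
Let $\mathcal H=L^2([0,T];\ell^2)$, with norm $\|\cdot\|$. For $u\in\mathcal H$ put $b^u(x,t)=b(x,t)+\sigma(x,t)u(t)$, and define
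$$F^{0,u}(x,t)=\int_0^t b^u(x,s)\,ds,\qquad \phi^{0,u}_t(x)=x+\int_0^t b^u(\phi^{0,u}_s(x),s)\,ds .$$

Let $W_m=C([0,T];C^m(\mathbb R^d;\mathbb R^d))$. Convergence in $W_m$ means that all space derivatives of order at most $m$ converge locally uniformly in $(x,t)$. Let $G^m$ be the group of $C^m$-diffeomorphisms of $\mathbb R^d$ (homeomorphisms if $m=0$). It is metrized so that $g_n\to g$ means that $g_n\to g$ and $g_n^{-1}\to g^{-1}$ locally in $C^m$. Put $\hat W_m=C([0,T];G^m)$.

By Kunita's existence theorems [13, Theorems 3.1.2 and 4.6.5], the equations above have unique solutions. Moreover $(\phi^{0,u},F^{0,u})$ and a version of $(\phi^\varepsilon,F^\varepsilon)$ belong to $\hat W_k\times W_k$. This qualitative fact is needed to state the result, here as in [6]. It is all that we take from the theory of stochastic flows.

**Theorem.** *Let $0\le m\le k$. As $\varepsilon\to0$, the family $(\phi^\varepsilon,F^\varepsilon)$ satisfies the LDP with speed $1/\varepsilon$, both in $\hat W_m\times W_m$ and in $W_m\times W_m$. The rate function is*
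$$I(\phi,F)=\inf\left\{\tfrac12\|u\|^2:\ u\in\mathcal H,\ (\phi^{0,u},F^{0,u})=(\phi,F)\right\},\qquad\inf\emptyset=\infty,$$
*and it has compact level sets.*

## 2. Previous work and what is new

The case $m=k-1$ is the main theorem of Budhiraja, Dupuis and Maroulas [6, Theorem 3.2]; see also [4, Chapter 12]. Flows driven by finitely many Brownian motions had been treated by Millet, Nualart and Sanz-Solé [14], Baldi and Sanz-Solé [2], and Ben Arous and Castell [3]. For related work see Gao and Ren [10].

Heida and Röger [11] extended the method of [6] to spaces that are Hölder in time and $C^{k-1,\eta}$ in space, for $k\ge4$ and compactly supported coefficients. Dereich and Dimitroff [9] and Bailleul and Riedel [1] obtained LDPs for Brownian flows through rough paths and rough drivers. These approaches need a lift of the noise, an LDP for the lift, and a continuity theorem for the solution map. The drivers in [1] are of class $C^{2+\rho}$, so they do not cover the present hypotheses.

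Under those hypotheses, the simplest proof I know is that of [6]. **This paper gives a simpler proof, which also covers $m=k$.** The introduction of [6] singles out that case as the one its tightness argument does not reach. I have not found it elsewhere in this generality.

| The proof in [6] uses | The present proof uses |
|---|---|
| The LDP criterion of [5], based on a variational representation for infinite-dimensional Brownian motion | An exponential martingale, the Riesz representation theorem and a deterministic Girsanov shift |
| Flows with random controls, limits of their $N$-point motions, Kunita's weak convergence theorem and Skorokhod representation | No separate convergence argument: the upper bound supplies the only limit needed |
| Tightness in a semi-weak topology on Sobolev-valued paths, and the Rellich–Kondrachov theorem | Dyadic chaining and Markov's inequality |
| An induction on moments of derivatives | A similar induction, proved in full in Lemma 4 |

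Two observations organize the proof. First, the usual moment estimates hold uniformly for moments of order $1/\varepsilon$, and this gives exponential tightness at once. Second, the upper bound is just as easy to prove after a deterministic shift of the noise. It then implies the law of large numbers needed for the lower bound.

The individual tools are classical. The martingale inequality in Lemma 2 is Zakai's [16]. Moments of order $1/\varepsilon$ are used for large deviations by, among others, Xu and Zhang [15]. The induction on derivatives follows Kunita [13]. Exponential martingales and Riesz representation are used as in [7, 12]. The connectedness argument in Lemma 7 goes back to Arens [17].

## 3. Preliminaries

### The coefficients

Put $f_0=b$ and $V=(f_l)_{l\ge0}$. Let $\mathcal V$ be the Hilbert space of square-summable sequences in $\mathbb R^d$, with norm $|\cdot|$.

**Lemma 1.** *The assumptions imply:*

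**(H)** *The map $x\mapsto V(x,t)\in\mathcal V$ is $C^k$. For $|\alpha|\le k$, the derivative $\partial^\alpha V$ is bounded and $\delta$-Hölder in $x$, uniformly in $t$.*

*Proof.* Suppress $t$. In the identity $\sum_{l\ge1} f_l(x)\cdot f_l(y)=\operatorname{tr}a(x,y)$, take the same iterated difference quotient in both variables and let the step tend to zero. Fatou's lemma gives
$$\sum_{l\ge1}|\partial^\alpha f_l(x)|^2\le\operatorname{tr}a_\alpha(x,x),$$
$$\sum_{l\ge1}|\partial^\alpha f_l(x)-\partial^\alpha f_l(y)|^2\le\operatorname{tr}\big[a_\alpha(x,x)-a_\alpha(x,y)-a_\alpha(y,x)+a_\alpha(y,y)\big].$$
So $V_\alpha=(\partial^\alpha f_l)_{l\ge0}$ is bounded for $|\alpha|\le k$ and $\delta$-Hölder for $|\alpha|=k$. For $|\alpha|<k$, the identity
$$V_\alpha(x+he_i)-V_\alpha(x)=\int_0^hV_{\alpha+e_i}(x+re_i)\,dr$$
holds coordinatewise, hence in $\mathcal V$. It shows that $V_\alpha$ is Lipschitz, and therefore $\delta$-Hölder because it is bounded. Now every $V_\alpha$ is continuous, so the same identity gives $\partial_iV_\alpha=V_{\alpha+e_i}$. ∎

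Sections 4 and 5 use only (H) and the fact that $\phi^\varepsilon,\phi^{0,u}\in W_k$. Condition (H) remains true if $\delta$ is decreased. We therefore assume
$$\delta\le\tfrac12,\qquad 0<\varepsilon\le\frac{\delta}{4(d+1)}.$$

### The shifted measures

Fix a deterministic $u\in\mathcal H$. Define a probability measure $\mathbb P_u=\mathbb P_u^\varepsilon$ by
$$\frac{d\mathbb P_u}{d\mathbb P}=\exp\Big(\frac1{\sqrt\varepsilon}\int_0^T\langle u,d\beta\rangle-\frac{\|u\|^2}{2\varepsilon}\Big).$$
Thus $\mathbb P_0=\mathbb P$. By Girsanov's theorem, the processes $\tilde\beta_l=\beta_l-\varepsilon^{-1/2}\int_0^\cdot u_l\,ds$ are independent Brownian motions under $\mathbb P_u$.

For a predictable $\mathcal V$-valued process $H=(H^l)_{l\ge0}$ with $\int_0^T|H|^2ds<\infty$ almost surely, write
$$\begin{aligned}\int H\,dN&:=\int H^0ds+\sqrt\varepsilon\sum_{l\ge1}\int H^l\,d\beta_l\\&\phantom{:}=\int\Big(H^0+\sum_{l\ge1}u_lH^l\Big)ds+\sqrt\varepsilon\sum_{l\ge1}\int H^l\,d\tilde\beta_l .\end{aligned}\tag{1}$$
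The equation for $\phi=\phi^\varepsilon$ becomes
$$\phi_t(x)=x+\int_0^tV(\phi_s(x),s)\,dN_s.$$
From now on, $\|\cdot\|_p$ is the norm of $L^p(\mathbb P_u)$. Constants may depend on $u$, but never on $\varepsilon$.

## 4. Exponential tightness

**Lemma 2.** *For $p\ge2$ and $s\le t$,*
$$\Big\|\int_s^tH\,dN\Big\|_p\le\Big(\sqrt{T+\|u\|^2}+\sqrt{\varepsilon p}\Big)\Big(\int_s^t\|H_r\|_p^2\,dr\Big)^{1/2}.$$

*Proof.* Use the second line of (1). The Cauchy–Schwarz and Minkowski inequalities bound the drift term, with the constant $\sqrt{T+\|u\|^2}$.

Let $M=\sum_{l\ge1}\int_s^\cdot H^l\,d\tilde\beta_l$. By stopping and Fatou's lemma, we may assume that $M$ and $\int|H|^2dr$ are bounded. Put $q(r)=\eta+\mathbb E_u|M_r|^p$ with $\eta>0$. Itô's formula and Hölder's inequality give, for almost every $r$,
$$q'(r)\le\tfrac{p(p-1)}2\,\mathbb E_u\big[|M_r|^{p-2}|H_r|^2\big]\le\tfrac{p(p-1)}2\,q(r)^{1-2/p}\|H_r\|_p^2 .$$
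Hence $(q^{2/p})'\le(p-1)\|H_r\|_p^2$. Integrate and let $\eta\to0$. ∎

The constant in Lemma 2 stays bounded when $p$ is proportional to $1/\varepsilon$. This motivates a definition. Let $X$ be a family of random vectors indexed by $\varepsilon$ and possibly by other parameters, such as $s,t,x,y$. Call $X$ **tame** if, for each $\lambda\ge1$, the norm $\|X\|_{\lambda/\varepsilon}$ is bounded uniformly in $\varepsilon$ and the other parameters.

Sums of tame families are tame. So are products, because
$$\big\||X|\,|Y|\big\|_{\lambda/\varepsilon}\le\|X\|_{2\lambda/\varepsilon}\|Y\|_{2\lambda/\varepsilon}.$$

**Lemma 3.** *Let $Y_t=Y_0+\int_0^tH\,dN$ be a family of processes. Suppose that $|Y_0|\le c$ and $|H_t|\le c|Y_t|+|B_t|$, where $c$ is a constant and $B$ is tame. Then $Y_t$ and $(Y_t-Y_s)/|t-s|^{1/2}$ are tame.*

*Proof.* Fix $\lambda$, and let $\tau_n$ be the first time that $|Y|\ge n$. By Lemma 2, the bounded function $y(t)=\|Y_{t\wedge\tau_n}\|_{\lambda/\varepsilon}^2$ satisfies $y(t)\le C+C\int_0^ty(s)\,ds$. Here $C$ does not depend on $n$, $\varepsilon$ or the other parameters. The lemmas of Gronwall and Fatou show that $Y$ is tame. Hence $H$ is tame, and Lemma 2 gives the claim about increments. ∎

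Put $D_R=[-R,R]^d\times[0,T]$, and write $\phi(z)=\phi_t(x)$ for $z=(x,t)$.

**Lemma 4.** *For each $R$ there is a constant $C_R$ such that*
$$\|\partial^\alpha\phi(z)-\partial^\alpha\phi(z')\|_{1/\varepsilon}\le C_R|z-z'|^\delta\qquad(z,z'\in D_R,\ |\alpha|\le k).$$

*Proof.* First, for $|\alpha|\le k$,
$$\partial^\alpha\phi_t(x)=\partial^\alpha x+\int_0^t\partial_x^\alpha\big[V(\phi_s(x),s)\big]\,dN_s.\tag{2}$$
Indeed, almost surely $x\mapsto V(\phi_s(x),s)$ is $C^k$, with derivatives locally bounded uniformly in $s$. At each successive differentiation, the difference quotients of the integrand therefore converge almost surely in $L^2([0,T];\mathcal V)$. So their integrals converge in probability, which proves (2).

Let $x\ne y$ range over $[-R,R]^d$. For a random field $X$, put
$$\Delta X_t=\frac{X_t(x)-X_t(y)}{|x-y|^\delta}.$$
Call $X$ **regular** if $X_t(x)$ and $\Delta X_t$ are tame. Sums and products of regular fields are regular, since $\Delta(XY)=X(x)\Delta Y+(\Delta X)Y(y)$.

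We show by induction on $|\alpha|$ that $Y=\partial^\alpha\phi$ is regular and that $(Y_t(x)-Y_s(x))/|t-s|^{1/2}$ is tame. Since $\delta\le\frac12$, this proves the lemma.

*The case $\alpha=0$.* The map $V$ is bounded and Lipschitz in $x$. So Lemma 3 applies both to $\phi(x)$ and to
$$Z=\frac{\phi(x)-\phi(y)}{|x-y|}.$$
This proves the claim for $\alpha=0$. It also shows that $(\partial^\gamma V)(\phi)$ is regular for every $|\gamma|\le k$. Indeed, this field is bounded, and (H) gives
$$\big|\Delta[(\partial^\gamma V)(\phi)]\big|\le c|Z|^\delta\le c(1+|Z|).$$

*The case $|\alpha|\ge1$.* By the chain rule, the integrand in (2) is $AY+B$, where $A=(DV)(\phi)$ is bounded and regular. The remainder $B$ is a finite sum, empty if $|\alpha|=1$. Each of its terms is a product of some $(\partial^\gamma V)(\phi)$, $|\gamma|\le k$, with components of derivatives of $\phi$ of order less than $|\alpha|$. So $B$ is regular by the induction hypothesis.

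Lemma 3 now shows that $Y$ and its normalized time increments are tame. Next,
$$\Delta Y_t=\int_0^t\big[A(x)\,\Delta Y+(\Delta A)\,Y(y)+\Delta B\big]\,dN.$$
The last two terms in the bracket are tame. A second application of Lemma 3 shows that $\Delta Y$ is tame. ∎

**Proposition 5.** *For every $u\in\mathcal H$ and $L>0$ there is a compact set $K_L\subset W_k$ such that $\mathbb P_u(\phi^\varepsilon\notin K_L)\le e^{-L/\varepsilon}$.*

*Proof.* We run Kolmogorov's chaining argument and keep track of the constants. Divide each side of $D_R$ into $2^j$ equal parts. For a continuous function $g$ on $D_R$, let $\omega_j(g)$ be its largest increment between adjacent points of this grid.

If $|z-z'|$ is of order $2^{-n}$, telescoping along grid approximations of $z$ and $z'$ gives $|g(z)-g(z')|\le C\sum_{j\ge n}\omega_j(g)$. Hence the $\delta/2$-Hölder seminorm of $g$ is at most
$$C_R\sum_{j\ge0}2^{j\delta/2}\omega_j(g).$$
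There are at most $C2^{j(d+1)}$ adjacent pairs at level $j$. Lemma 4 and $\varepsilon(d+1)\le\delta/4$ therefore give
$$\|\omega_j(\partial^\alpha\phi)\|_{1/\varepsilon}\le C_R\,2^{j(d+1)\varepsilon}\,2^{-j\delta}\le C_R\,2^{-3j\delta/4}.$$

Put $|\psi|_R=\sum_{|\alpha|\le k}\|\partial^\alpha\psi\|_{C^{\delta/2}(D_R)}$. Summing over $j$ and using $\phi_0=\mathrm{id}$, we obtain constants $c_R>0$, independent of $\varepsilon$, with $\big\||\phi^\varepsilon|_R\big\|_{1/\varepsilon}\le c_R$. The set
$$K_L=\{\psi\in W_k:\ |\psi|_R\le2^Re^Lc_R\ \text{ for }R=1,2,\dots\}$$
is compact by the Arzelà–Ascoli theorem. By Markov's inequality,
$$\mathbb P_u(\phi^\varepsilon\notin K_L)\le\sum_{R\ge1}(2^Re^L)^{-1/\varepsilon}\le e^{-L/\varepsilon}.\qquad∎$$

## 5. The LDP for the flow in $W_k$

For $\psi\in W_k$ put
$$J_u(\psi)=\inf\{\tfrac12\|v\|^2:\ v\in\mathcal H,\ \psi=\phi^{0,u+v}\}.$$
We show that under $\mathbb P$ the family $\phi^\varepsilon$ satisfies the LDP in $W_k$ with rate function $J_0$.

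Let $\theta$ range over the vector space of finitely supported functions $\mathbb R^d\times[0,T]\to\mathbb R^d$. Define $r_\theta(\psi)\in\mathbb R$ and $g_\theta(\psi)\in\mathcal H$ by
$$r_\theta(\psi)=\sum_{x,t}\theta(x,t)\cdot\Big(\psi_t(x)-x-\int_0^tb^u(\psi_s(x),s)\,ds\Big),$$
$$g_\theta(\psi)(s)=\sum_{x,t}\mathbf 1_{\{s\le t\}}\,\sigma(\psi_s(x),s)^*\,\theta(x,t).$$
Both are linear in $\theta$. Both are continuous in $\psi$, because $V$ is Lipschitz in $x$. The equation that defines $\phi^{0,u+v}$ can be restated as
$$\psi=\phi^{0,u+v}\iff r_\theta(\psi)=\langle g_\theta(\psi),v\rangle\ \text{ for all }\theta.\tag{3}$$
Put $\Lambda_\theta=r_\theta-\frac12\|g_\theta\|^2$.

**Lemma 6.** *We have $J_u=\sup_\theta\Lambda_\theta$, and the infimum defining $J_u(\psi)$ is attained when it is finite. In particular, $J_u$ is lower semicontinuous and vanishes only at $\phi^{0,u}$.*

*Proof.* If $\psi=\phi^{0,u+v}$, then (3) gives
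$$\Lambda_\theta(\psi)=\langle g_\theta(\psi),v\rangle-\tfrac12\|g_\theta(\psi)\|^2\le\tfrac12\|v\|^2.$$

Conversely, suppose that $L=\sup_\theta\Lambda_\theta(\psi)$ is finite. Replacing $\theta$ by $c\theta$ and optimizing over $c\in\mathbb R$ gives
$$|r_\theta(\psi)|\le\sqrt{2L}\,\|g_\theta(\psi)\|.$$
So $g_\theta(\psi)\mapsto r_\theta(\psi)$ is a well-defined linear functional on a subspace of $\mathcal H$, with norm at most $\sqrt{2L}$. By the Riesz theorem it is represented by some $v$ with $\frac12\|v\|^2\le L$. By (3), $\psi=\phi^{0,u+v}$. ∎

**Upper bound, for every $u$.** The process $g_\theta(\phi^\varepsilon)$ is bounded and predictable. By (1),
$$r_\theta(\phi^\varepsilon)=\sqrt\varepsilon\int_0^T\langle g_\theta(\phi^\varepsilon),d\tilde\beta\rangle .$$
Thus $\exp(\Lambda_\theta(\phi^\varepsilon)/\varepsilon)$ is the terminal value of an exponential martingale and has $\mathbb P_u$-mean one. Hence
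$$\mathbb P_u(\Lambda_\theta(\phi^\varepsilon)>L)\le e^{-L/\varepsilon}.$$

Let $S\subset W_k$ be closed and let $0<L<\inf_SJ_u$. By Lemma 6, the open sets $\{\Lambda_\theta>L\}$ cover the compact set $S\cap K_L$. Choose a finite subcover, with $n$ members. Then $\mathbb P_u(\phi^\varepsilon\in S)\le(n+1)e^{-L/\varepsilon}$. Therefore
$$\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P_u(\phi^\varepsilon\in S)\le-\inf_SJ_u,\tag{4}$$
the case $\inf_SJ_u=0$ being trivial. Taking $u=0$ gives the upper bound.

**Lower bound.** Let $U\subset W_k$ be open, and let $u$ be such that $\phi^{0,u}\in U$. By Lemma 6, $J_u$ has a positive infimum on the compact set $K_1\setminus U$. So Proposition 5 and (4) give
$$\mathbb P_u(\phi^\varepsilon\notin U)\le e^{-1/\varepsilon}+\mathbb P_u(\phi^\varepsilon\in K_1\setminus U)\longrightarrow0 .$$
The variable $\xi=\int_0^T\langle u,d\tilde\beta\rangle$ is centred Gaussian under $\mathbb P_u$, so $\mathbb P_u(\xi\le0)\ge\frac12$. Also,
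$$\frac{d\mathbb P}{d\mathbb P_u}=\exp\Big(-\frac{\xi}{\sqrt\varepsilon}-\frac{\|u\|^2}{2\varepsilon}\Big).$$
It follows that
$$\mathbb P(\phi^\varepsilon\in U)\ge e^{-\|u\|^2/(2\varepsilon)}\,\mathbb P_u(\phi^\varepsilon\in U,\ \xi\le0)\ge\big(\tfrac12-o(1)\big)e^{-\|u\|^2/(2\varepsilon)}.$$
Optimizing over $u$ gives
$$\liminf_{\varepsilon\to0}\varepsilon\log\mathbb P(\phi^\varepsilon\in U)\ge-\inf_UJ_0.\tag{5}$$

**Compact level sets.** Take $K_{L+1}$ from Proposition 5 with $u=0$. Applying (5) to its complement shows that $J_0\ge L+1$ outside $K_{L+1}$. The closed set $\{J_0\le L\}$ therefore lies in $K_{L+1}$, and is compact.

## 6. End of the proof

**The pair $(\phi^\varepsilon,F^\varepsilon)$.** The pair is part of a single flow on $\mathbb R^{3d}$. The vector fields
$$\bar f_l(x,y,z,t)=\big(f_l(x,t),\,0,\,f_l(y,t)\big),\qquad l\ge0,$$
satisfy (H). Their stochastic and controlled flows are
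$$\big(\phi^\varepsilon_t(x),\,y,\,z+F^\varepsilon(y,t)\big)\quad\text{and}\quad\big(\phi^{0,u}_t(x),\,y,\,z+F^{0,u}(y,t)\big).$$
These belong to the space $W_k$ over $\mathbb R^{3d}$, so Section 5 applies to them.

Send a path $\Psi$ in that space to the first and third components of $(x,t)\mapsto\Psi_t(x,x,0)$. This is a continuous map into $W_m\times W_m$ for every $m\le k$. The contraction principle [8, Theorem 4.2.1] says that a continuous map preserves an LDP with compact level sets, the new rate being the infimum of the old rate over each fibre. Here that infimum is $I$. This proves the theorem in $W_m\times W_m$.

**The inverse maps.** These need no further estimate.

**Lemma 7.** *The topology of $\hat W_m$ is the one induced by $W_m$.*

*Proof.* The uniform topology on $C([0,T];G^m)$ depends only on the topology of $G^m$. So let $g_n,g\in G^m$ with $g_n\to g$ locally in $C^m$. We must show that $g_n^{-1}\to g^{-1}$ locally in $C^m$. Equivalently, we must show that
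$$\partial^\alpha(g_n^{-1})(y_n)\to\partial^\alpha(g^{-1})(y)\quad\text{whenever }y_n\to y\text{ and }|\alpha|\le m.$$

Let $x=g^{-1}(y)$, and let $O$ be any open ball centred at $x$. Let $O'$ be the open ball centred at $y$ with radius $\frac12\operatorname{dist}(y,g(\partial O))>0$. For large $n$, the ball $O'$ misses $g_n(\partial O)$ and contains both $g_n(x)$ and $y_n$. The connected set $g_n^{-1}(O')$ then contains $x$ and misses $\partial O$, so it lies in $O$. In particular $g_n^{-1}(y_n)\in O$. This proves the case $\alpha=0$.

For $1\le|\alpha|\le m$, differentiate $D(g^{-1})=(Dg)^{-1}\circ g^{-1}$ repeatedly. This expresses $\partial^\alpha(g^{-1})(y)$ as a fixed polynomial in the derivatives of $g$ of order at most $m$, divided by a power of $\det Dg\neq0$, all evaluated at $g^{-1}(y)$. The same formula holds for $g_n$, and the convergence follows. ∎

The variables $(\phi^\varepsilon,F^\varepsilon)$ and the set $\{I<\infty\}$ lie in $\hat W_m\times W_m$. By Lemma 7, the open and closed subsets of this space are the traces of open and closed subsets of $W_m\times W_m$. Taking traces changes neither the probabilities nor the infima of $I$, and the level sets of $I$ remain compact. So the LDP also holds in $\hat W_m\times W_m$, and the theorem is proved. ∎
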